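\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{sublem}[thm]{Sublemma}
\newtheorem{obs}[thm]{Observation}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{que}[thm]{Question}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{eg}[thm]{Example}

\newcommand{\Sbb}{\mathbb{S}}
\newcommand{\Zbb}{\mathbb{Z}}
\newcommand{\Qbb}{\mathbb{Q}}
\newcommand{\Fbb}{\mathbb{F}}
\newcommand{\Xcal}{\mathcal{X}}
\newcommand{\sm}{\setminus}

\title{Embedding 2-complexes in 3-space\\ and in homology spheres\\
\Large Separating rotation systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that one can decide in polynomial time whether a 2-dimensional simplicial complex embeds
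in some homology 3-sphere. If its fundamental group is free, or more generally a free product of
abelian groups and surface groups, the same algorithm decides whether it embeds in 3-space. The
underlying criterion extends Carmesin's theorem on complexes with trivial first homology group.
\end{abstract}

\section{Introduction}

Embeddability of 2-dimensional simplicial complexes in the 3-sphere is decidable \cite{MSTW} but
NP-hard \cite{MRST}. So efficient criteria can be expected only for restricted classes of
complexes. A \emph{planar rotation system} prescribes a cyclic order of the faces around each edge
such that all link graphs can be drawn in the plane with these orders. Using Perelman's theorem,
Carmesin proved the following; see Neuwirth \cite{Neu} and Skopenkov \cite{Sko} for earlier
related work.

\begin{thm}[{\cite[Theorem 1.2]{CarII}}]\label{old}
Suppose that $H_1(C,\Fbb_p)=0$ for a simplicial complex $C$ and a prime $p$. Then $C$ embeds in
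$\Sbb^3$ exactly when it is simply connected and admits a planar rotation system.
\end{thm}

The existence of a planar rotation system can be tested in polynomial time, by work of Carmesin
\cite{CarAll}, Fulek and T\'oth \cite{FT}, and Bl\"asius, Fink and Rutter \cite{BFR}. Hence so can
embeddability of simply connected complexes.

This breaks down already for fundamental group $\Zbb$. A planar rotation system no longer
guarantees an embedding, and one complex may have some planar rotation systems that come from
embeddings and others that do not (Examples~\ref{eg1} and~\ref{eg2}). The missing condition is a
global one. By Alexander duality, a complex $C$ in $\Sbb^3$ has $\beta_2(C)+1$ complementary
components, where $\beta_i$ denotes the $i$-th Betti number. Roughly, we call a planar rotation
system \emph{separating} if it predicts this number correctly. When all link graphs are connected,
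this means that it has $\beta_2(C)+1$ local surfaces in the sense of \cite{CarII}.

\begin{thm}\label{sphere}
Let $C$ be a simplicial complex with fundamental group $G*H$, where $G$ is a free product of
abelian groups and surface groups, and $H$ has finite abelianisation. Then $C$ embeds in $\Sbb^3$
if and only if $H$ is trivial, $H_1(C,\Zbb)$ is torsion-free and $C$ has a separating planar
rotation system.
\end{thm}

If $\beta_1(C)=0$, then every planar rotation system is separating (Corollary~\ref{b1zero}). So
Theorem~\ref{old} is contained in the case that $G$ is trivial.

A complex can have exponentially many planar rotation systems, and Theorem~\ref{sphere} asks for a
special one. Our main result says that the new criterion is nevertheless efficient, with no
assumption on the complex.

\begin{thm}\label{main}
There is a polynomial time algorithm that decides whether a simplicial complex has a separating
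planar rotation system.
\end{thm}

\begin{cor}\label{algo}
The following can be decided in polynomial time.
\begin{enumerate}
\item Given any simplicial complex, does it embed in some homology 3-sphere? The coefficients may
be $\Zbb$, $\Qbb$ or $\Fbb_p$.
\item Given a simplicial complex whose fundamental group is a free product of abelian groups and
surface groups, does it embed in $\Sbb^3$?
\end{enumerate}
\end{cor}

In the second part the shape of the group is a promise; the algorithm neither checks it nor needs
a decomposition of the group. To our knowledge this part is new even for the group $\Zbb$.

The closest earlier result is due to Tonkonog \cite{Ton}. He determined which 3-manifolds embed in
homology spheres and deduced that the first problem is decidable. His algorithm runs through all
thickenings of the complex, of which there may be exponentially many. Carmesin
\cite[Section 7]{CarII} characterised embeddability in $\Sbb^3$ for locally connected complexes
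with abelian or arbitrary fundamental group. Those criteria involve a further search over systems
of curves on the local surfaces. Dual graphs with connectivity conditions, which we use to define
`separating', appear in \cite{CarIV}, where they relate embeddings of a complex to those of its
split complex. See also \cite{EMO} for dual graphs of multibranched surfaces.

Theorem~\ref{sphere} is derived from classical 3-manifold topology and Perelman's theorem. The
substance of the paper is Theorem~\ref{main}, which is proved in two steps. The first step
simplifies the complex by the operations of \cite{CarAll,FT,BFR}; we show that they respect dual
graphs. The second step solves the simplified problem by linear equations over $\Fbb_2$. It builds
on the equations by which Geelen and Gerards \cite{GG} characterise graphic matroids. The key new
fact is Theorem~\ref{round}: any solution of such equations can be rounded to a graph in a way that
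preserves all connectivity conditions at once.

Sections~\ref{basics} and~\ref{duals} contain the definitions. We treat homology spheres in
Section~\ref{homology} and prove Theorem~\ref{sphere} in Section~\ref{threesphere}. The two steps
of the algorithm are prepared in Sections~\ref{reducing} and~\ref{linear} and combined in
Section~\ref{finding}. Section~\ref{other} discusses the limits of the results.

\section{Basic definitions}\label{basics}

Our simplicial complexes are finite, connected and 2-dimensional, and each of their edges lies in
a face.\footnote{To an edge in no face one can attach a triangle with a new vertex. This affects
neither the homotopy type nor embeddability.} Embeddings are piecewise linear; a 2-complex that
embeds topologically in a 3-manifold also has such an embedding \cite{Bing}. For
$R\in\{\Zbb,\Qbb,\Fbb_p\}$, an \emph{$R$-homology sphere} is a closed connected orientable
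3-manifold $Q$ with $H_1(Q,R)=0$. A \emph{surface group} is the fundamental group of a closed
surface.

The algorithm passes through more general objects. A \emph{complex} $C$ is a finite directed graph,
possibly with loops and parallel edges, together with a finite family $F$ of nonempty closed walks,
its \emph{faces}. A face may use an edge repeatedly and in either direction, but it never turns
straight back along the edge it has just used. Every vertex and every edge lies on a face. A
simplicial complex becomes a complex by directing its edges and faces arbitrarily.

A \emph{sheet} at an edge $e$ is a traversal of $e$ by a face. It is \emph{positive} if it follows
the direction of $e$, and \emph{negative} otherwise. The \emph{degree} of $e$ is its number of
sheets. Each face $f$ has two formal \emph{sides} $f^-$ and $f^+$. For a sheet $s$ of $f$ we put
$(s^-,s^+)=(f^-,f^+)$ if $s$ is positive, and $(s^-,s^+)=(f^+,f^-)$ if $s$ is negative.

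The \emph{incidence vector} $r_e\in\Qbb^F$ counts, for each face, its positive sheets at $e$ minus
its negative ones. The vectors $r_e$ are the rows of the boundary matrix, so their span $Z(C)$ has
dimension $|F|-\beta_2(C)$.

Each edge has two \emph{ends}, its head and its tail. The vertices of the \emph{link graph} $L(v)$
are the ends at the vertex $v$. Whenever a face passes through $v$, it contributes an edge to
$L(v)$, called a \emph{corner}, from the end by which it arrives to the end by which it leaves.
Link graphs have no loops, and the corners at either end of $e$ correspond to the sheets at $e$.

A \emph{drawing} of a graph is an embedding in an oriented 2-sphere. The \emph{rotator} at a vertex
is the anticlockwise cyclic order of its edges. A \emph{rotation system} $\Sigma$ of $C$ assigns to
each edge $e$ a cyclic order $\sigma(e)$ of its sheets. It induces the rotator $\sigma(e)$ at the
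head of $e$ and the reverse rotator at the tail. It is \emph{planar} if every link graph has a
drawing with the induced rotators.

\section{Dual graphs of rotation systems}\label{duals}

Here we define separating rotation systems and describe them in terms of drawings.

Let $D$ be a directed graph with edge set $F$; loops and parallel edges are allowed. We write
$D(f^-)$ and $D(f^+)$ for the tail and the head of $f$ in $D$. A set of edges is \emph{connected}
if it forms a connected graph together with its endvertices. We call $D$ a \emph{dual graph} of
$\Sigma$ if $D$ is connected and the following hold.
\begin{itemize}
\item[(D1)] $D(s^+)=D(t^-)$ whenever the sheet $t$ is the successor of $s$ in some $\sigma(e)$.
\item[(D2)] For each vertex $v$ of $C$, the set of faces through $v$ is connected in $D$.
\end{itemize}
By (D1), each $\sigma(e)$ is a closed walk in $D$. Thus $r_e$ is a \emph{circulation} of $D$, that
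is, a flow that is conserved at every vertex. The rational circulations form a space of dimension
$|F|-|V(D)|+1$. This gives the following.

\begin{obs}\label{count}
A dual graph has at most $\beta_2(C)+1$ vertices. Equality holds if and only if its space of
circulations is $Z(C)$.\qed
\end{obs}

In the case of equality the dual graph is \emph{full}. A planar rotation system is
\emph{separating} if it has a full dual graph.

In a drawing of a link graph, we regard $f^+$ as lying to the left of each corner of $f$, and $f^-$
as lying to its right. Checking both signs of a sheet $s$ at $e$ gives the following rule.
\begin{itemize}
\item[$(*)$] Looking along the corner of $s$ from the head of $e$, the side $s^+$ is on the left.
Looking from the tail of $e$, it is on the right.
\end{itemize}
A drawing is \emph{consistent} with $D$ if, for each region, all sides $\xi$ facing that region
have the same value $D(\xi)$. This value is the \emph{label} of the region.

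\begin{lem}\label{draw}
Let $\Sigma$ be planar. The link graph $L(v)$ has a consistent drawing with the induced rotators if
and only if (D1) holds at the edges incident with $v$ and (D2) holds at $v$. If $L(v)$ is
connected, this instance of (D2) follows from (D1).
\end{lem}

\begin{proof}
By $(*)$, the angle between a sheet $s$ and its successor $t$ is bounded by the sides $s^+$ and
$t^-$, at either end of the edge. So consistency implies (D1). Conversely, (D1) makes the drawing
of each single component of $L(v)$ consistent, since each of its regions is bounded by one closed
walk.

The labels of a consistent drawing map its planar dual, which is connected, onto the set of faces
through $v$. So consistency implies (D2). This also proves the last assertion.

Now assume (D1) and (D2), and draw the components separately. By (D2) we can order them so that
each one after the first shares a label with an earlier one. Insert each component into a region
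with the shared label, using one of its own regions with that label as the outer region. The
result is consistent.
\end{proof}

The \emph{local surfaces} of \cite{CarII} correspond to the classes of the equivalence relation on
sides generated by the pairs $s^+,t^-$ in (D1). Suppose that $C$ and all its link graphs are
connected. Then the local surfaces are the vertices of a dual graph, and every dual graph arises
from this one by identifying vertices. So a planar rotation system of $C$ is separating exactly
when it has $\beta_2(C)+1$ local surfaces.

\begin{eg}\label{eg1}
Let $C$ be the 2-skeleton of a triangulation of $\Sbb^1\times\Sbb^2$ with $t$ tetrahedra. Then
$\pi_1(C)=\Zbb$ and $\beta_2(C)=t$. The link graphs are 3-connected, so $C$ has only one planar
rotation system up to reversal. It has $t$ local surfaces and is not separating.
\end{eg}

\begin{eg}\label{eg2}
Glue two opposite sides of a rectangle to disjoint arcs of a 2-sphere. Again $\pi_1=\Zbb$, and
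$\beta_2=1$. At each arc a planar rotation system may put the rectangle on either side of the
sphere. There are two local surfaces if the two choices agree, and only one otherwise.
\end{eg}

\section{Constructing embeddings in homology spheres}\label{homology}

The next theorem expresses a criterion of Tonkonog \cite[Corollary 1.5]{Ton} in terms of rotation
systems. We include a proof.

\begin{thm}\label{hom}
Let $R\in\{\Zbb,\Qbb,\Fbb_p\}$. A simplicial complex $C$ embeds in an $R$-homology sphere if and
only if $H_1(C,R)\cong R^{\beta_1(C)}$ and $C$ has a separating planar rotation system.
\end{thm}

For $R=\Zbb$ the first condition says that $H_1(C,\Zbb)$ is torsion-free, and for $R=\Qbb$ it is
void.

Let $M$ be a compact connected orientable 3-manifold, and let $g(M)$ be the sum of the genera of
its boundary components. Over any field, the kernel of $H_1(\partial M)\to H_1(M)$ is isotropic for
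the intersection form and has dimension $g(M)$; this is a standard consequence of Poincar\'e
duality. In particular $g(M)\leq\beta_1(M)$. We call $M$ \emph{tight} if $g(M)=\beta_1(M)$. If $M$
has $c\geq1$ boundary components, then $2\chi(M)=\chi(\partial M)$ reads
\begin{equation}\label{euler}
\beta_1(M)-g(M)=\beta_2(M)+1-c .
\end{equation}
So in this case $M$ is tight as soon as $c\geq\beta_2(M)+1$.

Given a planar rotation system $\Sigma$ of a simplicial complex $C$, we build a \emph{thickening}
in the usual way \cite{Neu,Sko}. For each vertex $v$ take an oriented ball, and draw $L(v)$ on its
boundary with the induced rotators. For each edge, attach a 1-handle to small discs around its two
ends. As the two rotators are reverse, this can be done orientably and so that the corners join up
along the 1-handles to disjoint closed curves, one for each face. Attach a 2-handle along each of
these curves. The resulting manifold $M$ is compact, connected and orientable, and it contains $C$
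as a deformation retract.

\begin{lem}\label{thick}
A planar rotation system of a simplicial complex is separating if and only if it has a tight
thickening.
\end{lem}

\begin{proof}
The boundary of a thickening $M$ is made up of the regions of the drawings, a strip for each sheet
and its successor, and a disc for each side of a face. Every component of $\partial M$ contains
such a disc.

Take the components of $\partial M$ as vertices, and direct each face $f$ from the component
containing $f^-$ to the one containing $f^+$. The drawings are consistent with this graph. By
Lemma~\ref{draw}, and as $C$ is connected, it is a dual graph. If $M$ is tight, it is full by
\eqref{euler}.

Conversely, let $D$ be a full dual graph. Build $M$ from drawings consistent with $D$, which exist
by Lemma~\ref{draw}. Then $D(\xi)$ is the same for all sides $\xi$ in one component of
$\partial M$. So $\partial M$ has at least $\beta_2(M)+1$ components, and $M$ is tight.
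\end{proof}

As $0\leq g(M)\leq\beta_1(M)$, we obtain:

\begin{cor}\label{b1zero}
If a simplicial complex $C$ has $\beta_1(C)=0$, then all its planar rotation systems are
separating.\qed
\end{cor}

\begin{lem}[Tonkonog]\label{fill}
If $H_1(M,R)\cong R^{g(M)}$, then $M$ embeds in an $R$-homology sphere.
\end{lem}

\begin{proof}
We use induction on $g(M)$. If $g(M)=0$, cap off the boundary spheres with balls. Otherwise let $S$
be a boundary component of positive genus. Over any field $H_1(S)$ is not isotropic, so the map
$H_1(S)\to H_1(M)$ is nonzero.

Hence some primitive class in $H_1(S,\Zbb)$ is mapped to a member of a basis of $H_1(M,R)$. If $R$
is a field, this is clear. If $R=\Zbb$, the matrix of the map is nonzero modulo every prime, so its
Smith normal form has an entry $1$. Represent this class by a nonseparating simple closed curve on
$S$ and attach a 2-handle along it. The new manifold $M'$ has $g(M')=g(M)-1$ and
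$H_1(M',R)\cong R^{g(M)-1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{hom}]
The conditions are sufficient by Lemmas~\ref{thick} and~\ref{fill}.

Now let $C$ be embedded in an oriented $R$-homology sphere $Q$. Small spheres around the vertices
carry drawings of the link graphs, and these define a planar rotation system. Let $D$ have the
components of $Q\sm C$ as vertices, each face joining the components on its two sides. The drawings
are consistent with $D$, so $D$ is a dual graph.

Let $K$ be a field with $H_1(Q,K)=0$. Alexander duality gives $|V(D)|=\dim H_2(C,K)+1$. We may
always take $K=\Qbb$, so $D$ is full. If we may also take $K=\Fbb_p$, then
$\dim H_2(C,\Fbb_p)=\beta_2(C)$, and the Euler characteristic shows that
$\dim H_1(C,\Fbb_p)=\beta_1(C)$. For $R=\Zbb$ this holds for all primes, so $H_1(C,\Zbb)$ is
torsion-free.
\end{proof}

\section{Embeddings in the 3-sphere}\label{threesphere}

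To prove Theorem~\ref{sphere} we cut tight manifolds along spheres and discs. We use the following
facts.
\begin{itemize}
\item A closed simply connected 3-manifold is $\Sbb^3$ (Perelman \cite{Per}). So the only simply
connected tight manifold without boundary spheres is $\Sbb^3$.
\item A compact irreducible orientable 3-manifold with incompressible boundary has freely
indecomposable fundamental group \cite[Theorem 7.1]{Hem}.
\item A compact irreducible orientable 3-manifold whose fundamental group is that of a closed
orientable surface $S$ of positive genus is homeomorphic to $S\times[0,1]$
\cite[Theorem 10.6]{Hem}.
\item The rank of groups is additive under free products. A finitely generated group is a free
product of finitely many nontrivial freely indecomposable groups, and these are unique up to order
and isomorphism (Grushko and Kurosh; see \cite{LS}).
\end{itemize}

A \emph{piece} is a tight irreducible manifold that is not simply connected and whose boundary,
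possibly empty, is incompressible and contains no sphere. Its fundamental group is freely
indecomposable. It is not $\Zbb$, as a piece with $\beta_1=1$ has an incompressible boundary torus.

\begin{lem}\label{pieces}
For every tight manifold $M$ there are pieces $N_1,\dots,N_r$, where $r\geq0$, and a free group
$\Phi$ such that $\pi_1(M)\cong\pi_1(N_1)*\dots*\pi_1(N_r)*\Phi$, and such that $M$ embeds in
$\Sbb^3$ if and only if all $N_i$ do.
\end{lem}

\begin{proof}
We use induction on the rank of $\pi_1(M)$. By Alexander's theorem, every 2-sphere in $\Sbb^3$
bounds a ball on both sides. So we may cap off the boundary spheres of $M$. If $M$ is now simply
connected or a piece, we are done.

Suppose that $M$ is reducible. As $\Sbb^1\times\Sbb^2$ is not tight, $M$ is a connected sum
$M_1\#M_2$ with neither summand $\Sbb^3$. Both $\beta_1$ and $g$ are additive and $g\leq\beta_1$,
so both summands are tight. Hence neither is simply connected, and both have smaller rank. By
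Alexander's theorem, $M$ embeds in $\Sbb^3$ if and only if both summands do. Now apply induction.

Otherwise $\partial M$ has a compressing disc, and we cut $M$ along it. If this gives two
components, then both have boundary of positive genus, and by additivity both are tight and have
smaller rank. Their boundary connected sum $M$ embeds in $\Sbb^3$ if and only if both of them do,
and induction applies.

If the cut gives a connected manifold $M'$, then $\pi_1(M)\cong\pi_1(M')*\Zbb$. So
$g(M')\leq\beta_1(M')=g(M)-1$. Hence the boundary of the disc does not separate its component of
$\partial M$. Thus $M'$ is tight, and $M$ arises from $M'$ by attaching an orientable 1-handle with
both feet on the same boundary component. In any embedding of $M'$ in $\Sbb^3$, such a handle can
be added inside the adjacent complementary component. So $M$ embeds if and only if $M'$ does, and
again induction applies.
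\end{proof}

\begin{proof}[Proof of Theorem~\ref{sphere}]
Let $C$ be embedded in $\Sbb^3$. By Theorem~\ref{hom} it only remains to show that $H$ is trivial.
A regular neighbourhood of $C$ is tight by Alexander duality and \eqref{euler}. Its pieces embed in
$\Sbb^3$, so they have nonempty boundary and hence positive first Betti number. Thus every
nontrivial freely indecomposable free factor of $\pi_1(C)$ maps onto $\Zbb$. As $H$ does not map
onto $\Zbb$, it is trivial.

Conversely, assume the three conditions. By Lemma~\ref{thick}, $C$ has a tight thickening, and it
suffices to embed each of its pieces $N$. Abelian groups and surface groups are freely
indecomposable, so $\pi_1(N)$ is one of the factors of $G$. Its abelianisation is a summand of
$H_1(C,\Zbb)$ and hence torsion-free. So $\pi_1(N)$ is $\Zbb^k$ with $k\geq2$, or the group of an
orientable surface of positive genus.

By tightness $N$ has nonempty boundary. Being irreducible and orientable with infinite fundamental
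group, $N$ is aspherical, so $\pi_1(N)$ has cohomological dimension at most two. This excludes
$k\geq3$. Hence $N$ is the product of a closed orientable surface with an interval, which embeds in
$\Sbb^3$.
\end{proof}

\section{Reducing the degrees of edges}\label{reducing}

We turn to Theorem~\ref{main}. A \emph{constraint complex} is a pair $(C,\Xcal)$ of a complex, not
necessarily connected, and a family $\Xcal$ of sets of faces. A \emph{solution} is a planar
rotation system together with a full dual graph in which every $X\in\Xcal$ is connected. Two
constraint complexes are \emph{equivalent} if both or neither have a solution. Our task is to
decide whether $(C,\emptyset)$ has a solution.

A \emph{branch loop} is a loop $e$ of degree at least four, at a vertex $v$ say, such that $L(v)$
is a union of internally disjoint paths between the two ends of $e$. A constraint complex is
\emph{reduced} if all link graphs are connected and every edge of degree at least four is a branch
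loop.

\begin{prop}\label{reduce}
From any constraint complex one can compute an equivalent reduced one in polynomial time.
\end{prop}

The operations below come from \cite{CarAll,FT}, and we schedule and count them as in \cite{BFR}.
We have to check that they respect dual graphs.

To \emph{detach} a vertex $v$, replace it by one vertex for each component of $L(v)$, and add the
set of faces through $v$ to $\Xcal$. This does not change $Z(C)$, and by Lemma~\ref{draw} it does
not change the solutions.

To \emph{contract} an edge $e$ with distinct endvertices $u$ and $v$, identify $u$ with $v$ and
remove $e$ from the complex and from all faces. Let $x\in L(u)$ and $x'\in L(v)$ be the ends of
$e$, and put $A=L(u)-x$ and $B=L(v)-x'$. The link graph $J$ at the new vertex of $C/e$ consists of
$A$, $B$ and one $A$--$B$ edge for each sheet at $e$.

\begin{lem}\label{contract}
The constraint complexes $(C,\Xcal)$ and $(C/e,\Xcal)$ are equivalent in each of the following
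cases: (a) $A$ and $B$ are connected; (b) $A$ is a tree; (c) $A$ and $B$ have no edges.
\end{lem}

\begin{proof}
Contraction is a homotopy equivalence, so it preserves $\beta_2$. We shall keep the dual graph and
the cyclic orders at all edges other than $e$.

Given a solution for $C$, take consistent drawings of $L(u)$ and $L(v)$. Remove small discs around
$x$ and $x'$ and glue along their boundaries. This is a consistent drawing of $J$, so by
Lemma~\ref{draw} we have a solution for $C/e$.

Given a solution for $C/e$, take a consistent drawing of $J$. We claim that there is a closed disc
$U$ that contains $A$ in its interior, avoids $B$, and whose boundary crosses each $A$--$B$ edge
exactly once. In cases (a) and (b), the graph $A$ is connected and $B$ lies in a single region of
$A$. So we can take a thin neighbourhood of $A$ together with all other regions of $A$.

In case (c), small discs around the vertices of $A$ have a union with the required properties,
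except that it is not one disc. Choose such a union of disjoint discs with as few discs as
possible. If a region of $J$ met two discs, we could join two discs by a band in that region. So
each region meets at most one disc. The regions on the two sides of an edge meet the same disc, and
the planar dual of $J$ is connected. Hence there is only one disc, as claimed.

Collapsing the outside of $U$ to a point gives a consistent drawing of $L(u)$. Collapsing $U$ gives
one of $L(v)$. The rotators at the two collapsed points are reverse, so they define $\sigma(e)$. By
Lemma~\ref{draw} we have a solution for $C$.
\end{proof}

Let $L=L(v)$ be connected, and partition its vertex set into two nonempty connected sets $K$ and
$K'$. To \emph{split off} $K$, replace $v$ by two vertices, one taking the ends in $K$ and one
those in $K'$. Join them by a new edge $e_K$, and route through $e_K$ all corners between $K$ and
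$K'$. The two new link graphs arise from $L$ by contracting $K'$ or $K$, respectively, to a single
vertex. Contracting $e_K$ restores $C$. So splitting off gives an equivalent constraint complex by
case (a) of Lemma~\ref{contract}.

For the last operation assume that all link graphs are connected. Let $x$ be an end of $e$ in the
link graph $L$. Suppose that $V(L)-x$ is partitioned into connected sets $A_1$ and $A_2$, both
containing neighbours of $x$. Let $S_i$ be the set of sheets at $e$ whose corners join $x$ to
$A_i$. To \emph{stretch} $e$, replace it by two parallel copies $e_1$ and $e_2$, where $e_i$ takes
the sheets in $S_i$. Then add a face $h$ of length two that traverses $e_1$ negatively and $e_2$
positively. In the link graphs, each end of $e$ is split into two vertices joined by a corner of
$h$.

\begin{lem}\label{stretch}
Stretching gives an equivalent constraint complex.
\end{lem}

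\begin{proof}
Collapsing $h$ onto an edge is a homotopy equivalence, so $\beta_2$ is preserved. By
Lemma~\ref{draw} we may ignore (D2).

Take a solution for $C$. Then $S_1$ is an interval of $\sigma(e)$. Otherwise there would be a cycle
in $A_1+x$ and a cycle in $A_2+x$ that cross at $x$ and meet nowhere else, contradicting planarity.
So write $\sigma(e)=(s_1,\dots,s_k)$ with $S_1=\{s_1,\dots,s_j\}$, and put
\[
\sigma(e_1)=(s_1,\dots,s_j,h),\qquad \sigma(e_2)=(s_{j+1},\dots,s_k,h).
\]
Contracting the two corners of $h$ restores the old link graphs with their rotators, so planarity
is preserved. Add $h$ to the dual graph $D$ as an edge from $D(s_1^-)=D(s_k^+)$ to
$D(s_j^+)=D(s_{j+1}^-)$. Then (D1) holds at $e_1$ and $e_2$, and we have a solution.

Conversely, in a solution for the stretched complex the orders at $e_1$ and $e_2$ can be written as
displayed. Put $\sigma(e)=(s_1,\dots,s_k)$ and delete $h$ from the dual graph. Planarity and (D1)
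follow in the same way. The dual graph stays connected, since the walk $s_1,\dots,s_j$ joins the
endvertices of $h$.
\end{proof}

Contracting a connected subgraph that avoids a vertex $z$ does not affect whether $z$ is a
cutvertex. This implies the following.

\begin{obs}\label{status}
Splitting off and stretching keep all link graphs connected. An edge that survives keeps its
degree, and each of its ends is a cutvertex of its link graph if and only if it was one
before.\qed
\end{obs}

We also need a theorem of Gallai \cite{Gal}. For a graph $\Gamma$ and $Y\subseteq V(\Gamma)$, the
maximum number of disjoint paths with two distinct endvertices in $Y$ is the minimum of
$|W|+\sum_K\lfloor|K\cap Y|/2\rfloor$. Here $W$ ranges over all vertex sets and $K$ over the
components of $\Gamma-W$.

\begin{proof}[Proof of Proposition~\ref{reduce}]
First detach all vertices with disconnected link graphs. Give \emph{weight} zero to branch loops
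and to edges of degree at most three. Any other edge, of degree $k$, has weight $2(k-3)-1$ if both
its ends are cutvertices of their link graphs, and weight $k-3$ otherwise. We describe a round that
keeps the link graphs connected and lowers the total weight.

Choose an edge $e$ of positive weight whose degree $k$ is largest. A link graph containing an end
of $e$ contains no end of a branch loop, so it has maximum degree $k$. Only such link graphs are
modified, and so branch loops remain branch loops.

\medskip
\noindent\emph{Case 1: both ends $x$ and $x'$ of $e$ are cutvertices.}
Let $L$ be the link graph of $x$. Split off the components of $L-x$ one by one. Then do the same
for $x'$ in its current link graph. Now $x$ and $x'$ lie in different link graphs, and each is
incident with all edges of its link graph. Contract $e$, using case (c) of Lemma~\ref{contract},
and detach the new vertex.

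For each component $K$ that was split off, the end of $e_K$ in the link graph containing $K$ is not
a cutvertex. This end is not involved in the contraction, nor is any end of an old edge other than
$e$. So by Observation~\ref{status} no old weight increases, and a new edge of degree $d$ has
weight at most $\max(d-3,0)$. There are at least two new edges for $x$, and their degrees sum to
$k$. So their weights sum to at most $k-4$. The same holds for $x'$. As $2(k-4)<2(k-3)-1$, the
total weight drops.

\medskip
In the remaining cases $e$ has an end $x$ that is not a cutvertex of its link graph $L$. Obtain the
connected graph $\Gamma$ from $L$ by splitting $x$ into a set $Y$ of $k$ leaves. With Menger's
theorem we can look in polynomial time for two disjoint paths with endvertices in $Y$.

\medskip
\noindent\emph{Case 2: there are two such paths.}
Their interiors extend to a partition of $L-x$ into connected sets $A_1$ and $A_2$, and then
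$|S_1|,|S_2|\geq2$. Stretch $e$. The two vertices replacing $x$ are not cutvertices. So $e_1$ and
$e_2$ have total weight at most $(|S_1|-2)+(|S_2|-2)=k-4$. No other weight increases, and the total
weight drops.

\medskip
\noindent\emph{Case 3: there are no two such paths.}
As $\Gamma$ is connected and $k\geq4$, Gallai's theorem gives a vertex $y$ such that each component
of $\Gamma-y$ contains at most one vertex of $Y$. Clearly $y\notin Y$. There are at least $k$
components, each sends an edge to $y$, and $y$ has degree at most $k$. So there are exactly $k$
components, each with one vertex of $Y$ and one edge to $y$. Thus every component of $L-x-y$ is
joined to each of $x$ and $y$ by exactly one edge. Split off all these components. The new edges
have degree two, and $L$ has become a union of $k$ internally disjoint $x$--$y$ paths.

If $y$ is the other end of $e$, then $e$ is now a branch loop and the total weight has dropped.
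Otherwise $y$ is an end of an edge $e'\neq e$, and the other end $x'$ of $e$ lies in a different
link graph $L'$. Contract $e$, using case (b) of Lemma~\ref{contract}. The new link graph is $L'$
with $x'$ renamed as $y$ and some edges subdivided. Before the contraction, $e$ and $e'$ each had
weight $k-3$. Afterwards $e$ is gone, $e'$ has weight at most $2(k-3)-1$, and no other weight has
increased. So the total weight drops.

\medskip
Let $n$ be the initial number of sheets. The initial weight is at most $2n$, so after at most $2n$
rounds the constraint complex is reduced. No degree ever exceeds $n$. Each round adds at most $2n$
sheets and at most one set to $\Xcal$. Hence all constraint complexes that occur have polynomial
size, and the procedure takes polynomial time.
\end{proof}

\section{Dual graphs from linear equations}\label{linear}

This section is independent of complexes. We fix a finite set $F$, whose elements have formal sides
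$f^-$ and $f^+$, and a subspace $Z$ of $\Qbb^F$. A \emph{realisation} of $Z$ is a connected
directed graph with edge set $F$ whose space of circulations is $Z$.

Choose $T\subseteq F$ such that the unit vectors of the elements of $T$ form a basis of $\Qbb^F/Z$.
Let $w(f)\in\Qbb^T$ be the coordinate vector, in this basis, of the unit vector of $f\in F$. Let
$P(f)\subseteq T$ be the support of $w(f)$. Then $c\in Z$ if and only if $\sum_f c(f)w(f)=0$, and
$P(a)=\{a\}$ for $a\in T$.

A \emph{placement} is a map $\phi$ from the set of sides to $\{0,1\}^T$ such that
\[
\phi(f^+)-\phi(f^-)=w(f)\quad\text{in }\Qbb^T\text{ for all }f\in F .
\]
We call $\phi(f^-)$ and $\phi(f^+)$ the \emph{points} of $f$. If some $w(f)$ has an entry outside
$\{0,1,-1\}$, there is no placement. Otherwise the condition prescribes the coordinates in $P(f)$
of both points of $f$, and it says that their other coordinates agree. For $a\in T\sm P(f)$ we
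write $\phi_a(f)$ for their common $a$-coordinate.

From now on we identify $\{0,1\}$ with $\Fbb_2$ and compute modulo two. For $X\subseteq F$ let
$U(X)$ be the subspace of $\Fbb_2^T$ spanned by the vectors $w(f)$ with $f\in X$. We call $X$
\emph{coherent} for $\phi$ if all points of its elements lie in one coset of $U(X)$. A placement is
\emph{admissible} if the following hold for all $f\in F$.
\begin{itemize}
\item[(A1)] $\phi_a(b)=\phi_a(f)$ for all $b\in P(f)$ and $a\in T\sm P(f)$.
\item[(A2)] $\phi_a(b)+\phi_b(a)=1+\phi_a(f^-)+\phi_b(f^-)$ for all distinct $a,b\in P(f)$.
\end{itemize}
Note that (A1) says precisely that $P(f)\cup\{f\}$ is coherent. In (A2) one may replace $f^-$ by
$f^+$, since this changes both of the last two terms. Being a placement, admissibility and the
coherence of a given set are all systems of linear equations\footnote{Linear equations need not be
homogeneous.} over $\Fbb_2$ in the coordinates of $\phi$.

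\begin{lem}\label{real}
For every realisation $D$ there is an admissible placement $\phi$ such that $\phi(\xi)=\phi(\eta)$
whenever $D(\xi)=D(\eta)$, and such that every connected edge set of $D$ is coherent.
\end{lem}

\begin{proof}
A set of edges is a forest exactly when it supports no nonzero circulation. So $T$ is a spanning
tree of $D$. Moreover $w(f)$ is the signed incidence vector of the path in $T$ from $D(f^-)$ to
$D(f^+)$. Put $\phi_a(\xi)=0$ if $D(\xi)$ lies in the component of $T-a$ containing the tail of
$a$, and $\phi_a(\xi)=1$ otherwise. This is a placement, and connected sets are coherent. In
particular (A1) holds. For distinct $a,b\in P(f)$ we have $\phi_a(b)\neq\phi_a(f^-)$ exactly when
$a$ comes before $b$ on the path. Exactly one of $a$ and $b$ comes first, which is (A2).
\end{proof}

An admissible placement need not come from a realisation. For instance, if $Z$ is the space of
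circulations of a directed cycle, then (A2) allows any tournament in place of the order of the
edges along $T$. Still we have the following converse.

\begin{thm}\label{round}
For every admissible placement $\phi$ there is a realisation $D$ such that $D(\xi)=D(\eta)$
whenever $\phi(\xi)=\phi(\eta)$, and such that every set that is coherent for $\phi$ is connected
in $D$.
\end{thm}

The equations (A1) and (A2) are a directed form of those of Geelen and Gerards \cite{GG}, who also
cut along fundamental cuts to show that a solution forces the matroid to be graphic. What we need
in addition are the two properties of $D$ in the theorem. In the example of the cycle, the proof
below sorts the tournament by quicksort.

\begin{proof}
Fix $a\in T$. For $i\in\{0,1\}$ let $T_i=\{b\in T-a:\phi_a(b)=i\}$. Let $\pi_i$ be the linear map
of $\Fbb_2^T$ that keeps the coordinates in $T_i$ and sets all others to zero. Put $o=\phi(a^-)$,
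so that $o_b=\phi_b(a)$ for $b\neq a$. Define
\[
\rho(y)=y+\pi_{1-i}(y+o),\qquad\text{where } i=y_a .
\]
In words, $\rho$ overwrites with $o_b$ each coordinate $b$ that lies on the other side of $a$ from
$y$. We say that $\phi'=\rho\circ\phi$ arises by \emph{pivoting} at $a$.

\begin{sublem}\label{s1}
If $a\in P(f)$, then $\rho$ fixes both points of $f$. If $a\notin P(f)$ and $i=\phi_a(f)$, then
$P(f)\subseteq T_i$. In particular, $\phi'$ is a placement.
\end{sublem}

\begin{proof}
Let $a\in P(f)$, let $y$ be a point of $f$, put $i=y_a$, and let $b\in T_{1-i}$. We must show that
$y_b=\phi_b(a)$. If $b\notin P(f)$, this is (A1). If $b\in P(f)$, then (A2) gives
$\phi_b(a)+y_b=1+\phi_a(b)+y_a=0$.

The second assertion is (A1). In that case $\rho$ changes the two points of $f$ in the same way and
only outside $P(f)$.
\end{proof}

\begin{sublem}\label{s2}
Every set $X$ that is coherent for $\phi$ is coherent for $\phi'$.
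\end{sublem}

\begin{proof}
Put $U=U(X)$ and $X'=\{f\in X:a\in P(f)\}$. First let $X'$ be empty. Then all vectors of $U$ vanish
at $a$, so all points of $X$ have the same $a$-coordinate $i$. By Sublemma~\ref{s1} the vectors of
$U$ are supported in $T_i$. Hence $\pi_{1-i}$ is constant on the points of $X$, and $\rho$
translates them all by the same vector.

Now let $f_0\in X'$. For $f\in X'$ let $y^i(f)$ be its point with $a$-coordinate $i$. By
Sublemma~\ref{s1} it agrees with $o$ on $T_{1-i}$. So the vector $y^i(f)+y^i(f_0)$ is supported in
$T_i$, and by coherence it lies in $U$. The sum of these two vectors, for $i=0,1$, is
$w(f)+w(f_0)$.

The subspace $U_0=\{u\in U:u_a=0\}$ is spanned by the vectors $w(f)+w(f_0)$ with $f\in X'$ and the
vectors $w(f)$ with $f\in X\sm X'$. By the above and Sublemma~\ref{s1}, it is therefore spanned by
vectors of $U$ that are each supported in $T_0$ or in $T_1$. Thus $\pi_0$ and $\pi_1$ map $U_0$
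into $U$.

Let $y$ be any point of $X$, and put $i=y_a$. Then $y+y^i(f_0)\in U_0$, and so
\[
\rho(y)+y=\pi_{1-i}(y+o)=\pi_{1-i}\bigl(y+y^i(f_0)\bigr)\in U .
\]
Hence $\rho(y)$ lies in the same coset of $U$ as $y$.
\end{proof}

\begin{sublem}\label{s3}
The placement $\phi'$ is admissible.
\end{sublem}

\begin{proof}
Condition (A1) is preserved by Sublemma~\ref{s2}. Consider (A2) for $f$ and distinct $b,c\in P(f)$.
Its right hand side is the same for all placements. If $a\in\{b,c\}$, the left hand side is
unchanged, because $\rho$ fixes the points of $a$ and never alters the coordinate $a$. It is also
unchanged if $b$ and $c$ lie in the same set $T_i$.

So we may assume that $b\in T_0$ and $c\in T_1$. Then $a\in P(f)$ by Sublemma~\ref{s1}, and the new
left hand side is $\phi_b(a)+\phi_c(a)$. Add the equations (A2) of $\phi$ for the pairs $a,b$ and
$a,c$. As $\phi_a(b)+\phi_a(c)=1$, we get
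$\phi_b(a)+\phi_c(a)=1+\phi_b(f^-)+\phi_c(f^-)$, as required.
\end{proof}

Two elements $b,c\in T$ \emph{cross} for a placement if $(y_b,y_c)$ takes all four values as $y$
ranges over its image.

\begin{sublem}\label{s4}
For $\phi'$, no element crosses $a$, and every crossing pair already crosses for $\phi$.
\end{sublem}

\begin{proof}
Let $y$ be in the image of $\phi'$. If $b\in T_i$, then $y_a=i$ or $y_b=o_b$; so $a$ and $b$ do not
cross. If $b\in T_0$ and $c\in T_1$, then $y_b=o_b$ or $y_c=o_c$; so $b$ and $c$ do not cross. If
$b$ and $c$ lie in the same set $T_i$, then $\rho$ either keeps these two coordinates or replaces
them by $(o_b,o_c)$. So no new value appears.
\end{proof}

Now pivot once at each element of $T$ in turn, always with respect to the current placement. We
arrive at a placement $\psi$ without crossing pairs. Sets coherent for $\phi$ are coherent for
$\psi$, and $\phi(\xi)=\phi(\eta)$ implies $\psi(\xi)=\psi(\eta)$. Let $D$ be the directed graph
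whose vertex set $V$ is the image of $\psi$, where $f$ runs from $\psi(f^-)$ to $\psi(f^+)$.

Partition $V$ by looking at the coordinates one at a time. Each coordinate splits at most one of
the current classes. Indeed, if it split two, it would cross an earlier coordinate that
distinguishes these two. Hence $|V|\leq|T|+1$. The edges in $T$ have linearly independent vectors
$w(a)$, so they form a forest. Therefore $T$ is a spanning tree of $D$.

Every circulation $c$ of $D$ satisfies
$\sum_f c(f)w(f)=\sum_f c(f)(\psi(f^+)-\psi(f^-))=0$ over $\Qbb$, and so lies in $Z$. The
circulations form a space of dimension $|F|-|T|=\dim Z$. Thus $D$ is a realisation.

Finally let $X$ be coherent for $\psi$, and let $W$ be the vertex set of a component of $X$ in $D$.
The points of $V$ are affinely independent over $\Fbb_2$, because their differences along the
spanning tree $T$ are the unit vectors. So some affine function on $\Fbb_2^T$ is $1$ on $W$ and $0$
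on $V\sm W$. It agrees on the two points of each element of $X$, and hence it is constant on cosets
of $U(X)$. So all points of $X$ lie in $W$, and $X$ is connected.
\end{proof}

\section{Finding separating rotation systems}\label{finding}

It remains to decide whether a reduced constraint complex has a solution. We first treat its two
kinds of link graphs. A vertex of degree three has two possible rotators, which we encode by an
element of $\Fbb_2$. The next lemma is well known; compare the subcubic case in \cite{FT}.

\begin{lem}\label{cubic}
Let $L$ be a connected graph of maximum degree at most three. The choices of rotators that come
from drawings of $L$ are the solutions of a system of linear equations over $\Fbb_2$, which can be
computed in polynomial time.
\end{lem}

\begin{proof}
Suppose that some minimal edge cut of size at most two has vertices of degree three on both sides.
Contracting either side gives two graphs, in which the contraction vertices have only one possible
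rotator. As in case (a) of Lemma~\ref{contract}, a choice of rotators comes from a drawing of $L$
if and only if it does so in both graphs. The vertices of degree three are divided between the two
graphs, and we recurse.

Suppose that there is no such cut. If $L$ has at most one vertex of degree three, then every choice
comes from a drawing. Otherwise $L$ is a subdivision of a 3-edge-connected cubic graph. That graph
is 3-connected or consists of three parallel edges. By Whitney's theorem (see \cite{MT}), either no
choice comes from a drawing, or exactly two do and they are reverse to each other. In all cases a
planarity test yields the equations.
\end{proof}

Let $e$ be a branch loop. The path of the link graph that leaves the head of $e$ by the sheet $s$
reaches the tail of $e$ by some sheet $\mu_e(s)$. This defines a permutation $\mu_e$ of the sheets
at $e$. The link graph has a drawing with the induced rotators if and only if $\mu_e$ preserves the
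cyclic order $\sigma(e)$. In that case $\mu_e$ is a power of the cyclic permutation $\sigma(e)$, so
all its orbits have the same size.

\begin{lem}\label{branch}
Let $e$ be a branch loop such that all orbits of $\mu_e$ have the same size. Let $D$ be a
realisation of $Z(C)$ that satisfies (D1) at all edges of degree two and in which the set of faces
at $e$ is connected. Then there is a cyclic order $\sigma(e)$ that is preserved by $\mu_e$ and
satisfies (D1).
\end{lem}

\begin{proof}
Write $\mu=\mu_e$, and let $m$ be the size of its orbits. Form a directed graph $D_e$ whose edges
are the sheets at $e$, where $s$ runs from $D(s^-)$ to $D(s^+)$. It is connected. As $r_e$ is a
circulation of $D$, every vertex of $D_e$ has equal in-degree and out-degree.

By (D1) at the edges of degree two, the value of $D$ is constant along each side of each path of
the link graph. By $(*)$ this gives $D(\mu(s)^+)=D(s^+)$ and $D(\mu(s)^-)=D(s^-)$. So each orbit of
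$\mu$ consists of $m$ parallel edges of $D_e$. Keep one edge from each orbit. The remaining graph
is still connected, and in-degrees still equal out-degrees. So it has a directed Euler tour
$s_1,\dots,s_r$. Now take
\[
\sigma(e)=\bigl(s_1,\dots,s_r,\ \mu(s_1),\dots,\mu(s_r),\ \dots,\
\mu^{m-1}(s_1),\dots,\mu^{m-1}(s_r)\bigr).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Proposition~\ref{reduce} it suffices to decide whether a reduced constraint complex $(C,\Xcal)$
has a solution. By Observation~\ref{count} and Lemma~\ref{draw}, its full dual graphs are exactly
the realisations of $Z=Z(C)$ that satisfy (D1).

Compute $T$ and $w$ as in Section~\ref{linear} by Gaussian elimination over $\Qbb$. If some $w(f)$
has an entry outside $\{0,1,-1\}$, then there is no solution by Lemma~\ref{real}. Nor is there one
if $\mu_e$ has orbits of different sizes for some branch loop $e$. Assume that neither happens.

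We set up a system over $\Fbb_2$. Its unknowns are the coordinates of a map $\phi$ from the sides
to $\Fbb_2^T$, and, for each edge $e$ of degree three, one unknown $x_e$ that encodes $\sigma(e)$.
Edges of smaller degree have only one cyclic order. We require the following.
\begin{enumerate}
\item[(S1)] The map $\phi$ is an admissible placement.
\item[(S2)] Every $X\in\Xcal$ is coherent, and so is the set of faces at each branch loop.
\item[(S3)] Every link graph of maximum degree at most three has a drawing with the rotators given
by the $x_e$.
\item[(S4)] $\phi(s^+)=\phi(t^-)$ whenever $t$ is the successor of $s$ at an edge of degree at most
three.
\end{enumerate}
Conditions (S1) and (S2) are linear, and so is (S3) by Lemma~\ref{cubic}. Condition (S4) is clearly
linear at edges of degree at most two. Let $e$ have three sheets $s,t,u$, where $x_e=0$ encodes the
order $(s,t,u)$ and $x_e=1$ encodes $(s,u,t)$. Write $w(s)$ for the vector of the face of $s$. As
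$r_e\in Z$, we have $w(s)+w(t)+w(u)=0$ modulo two. Hence, given (S1), condition (S4) at $e$ is
equivalent to
\[
\phi(t^-)=\phi(s^+)+x_e\,w(u)\qquad\text{and}\qquad\phi(u^-)=\phi(s^+)+(1+x_e)\,w(t).
\]
These equations are linear. So the whole system is linear and of polynomial size, and we can test
its solvability in polynomial time. We claim that it is solvable if and only if $(C,\Xcal)$ has a
solution.

Let $(\Sigma,D)$ be a solution. Take the $x_e$ from $\Sigma$ and take $\phi$ from Lemma~\ref{real}.
The faces at a branch loop form a closed walk in $D$, and so are connected. Thus (S1)--(S4) hold.

Conversely, let $\phi$ and the $x_e$ solve the system. The $x_e$ determine $\sigma(e)$ at the edges
of degree three. Let $D$ be the realisation given by Theorem~\ref{round}. By (S4) it satisfies (D1)
at all edges of degree at most three. By (S2), every $X\in\Xcal$ and the set of faces at each
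branch loop are connected in $D$. So Lemma~\ref{branch} provides cyclic orders at the branch loops
that satisfy (D1) and are planar at their link graphs. All other link graphs have maximum degree at
most three and are covered by (S3). We have constructed a solution.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{algo}]
The homology groups of a simplicial complex can be computed in polynomial time \cite{KB}. So the
first part follows from Theorems~\ref{hom} and~\ref{main}. The second part follows from
Theorem~\ref{sphere}, with $H$ trivial, and Theorem~\ref{main}.
\end{proof}

\section{Other groups and other 3-manifolds}\label{other}

We close with two limits to extending these results.

\begin{rem}
The second part of Corollary~\ref{algo} needs some assumption on the fundamental group. The
2-skeleton of a triangulated Poincar\'e sphere passes our test, but by Theorem~\ref{old} it does
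not embed in $\Sbb^3$. By \cite{MRST}, no polynomial time test works for all complexes unless
$\mathrm{P}=\mathrm{NP}$.
\end{rem}

\begin{rem}
For a connected graph $\Gamma$, the least first Betti number of a closed orientable 3-manifold
containing $\Gamma\times\Sbb^1$ is twice the genus of $\Gamma$ \cite[Corollary 1.2]{Ton}. Computing
the genus is NP-hard \cite{Tho}. So it is NP-hard to decide, given $C$ and $k$, whether $C$ embeds
in a closed orientable 3-manifold with first Betti number at most $k$. Corollary~\ref{algo} settles
the case $k=0$, which corresponds to planarity.
\end{rem}

\begin{que}
Is the last problem solvable in polynomial time for every fixed $k$?
\end{que}

\end{document}
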